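# A local limit theorem for the total progeny of a killed branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the total progeny of a nonlattice branching random walk whose particles are removed when they fall below zero. Aïdékon, Hu and Zindy found the asymptotics of $\mathbf P(Z>n)$ in the critical and subcritical cases. We find the asymptotics of $\mathbf P(Z=n)$ in both cases. We also prove their tail estimate under weaker hypotheses. Both results have explicit constants and are uniform in the starting point. Examples show that our moment conditions are sharp, up to a logarithmic factor at one value of the exponent.

## 1. Introduction

Start with one particle at $x\in\mathbb R$. In each generation, every particle is replaced by children whose displacements form an independent copy of a fixed point process. We write $V(u)$ for the position of a particle $u$, $|u|$ for its generation, and $\nu$ for the size of the first generation. The law of the process is $\mathbf P_x$, and $\mathbf P=\mathbf P_0$. We assume that $1<\mathbf E[\nu]<\infty$ and that no set $h\mathbb Z$ contains all displacements almost surely.

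A particle is *alive* if it and all its ancestors lie in $[0,\infty)$. The total progeny $Z$ is the number of particles alive. Put $\psi(a)=\log\mathbf E\sum_{|u|=1}e^{aV(u)}$. After a change of spatial scale, the two cases of interest are as follows.

- *Critical case:* $\psi(1)=0$ and $\mathbf E\sum_{|u|=1}V(u)e^{V(u)}=0$. Here we set $\kappa=1$.
- *Subcritical case:* $\psi(1)=\psi(\kappa)=0$ for some $\kappa>1$, and $\psi'(\kappa):=\mathbf E\sum_{|u|=1}V(u)e^{\kappa V(u)}<\infty$.

In the notation of [4], the normalization is $\varrho_*=1$ in the first case, and $\varrho_-=1$, $\varrho_+=\kappa$ in the second.

Aldous [5] conjectured that $\mathbf E[Z]<\infty=\mathbf E[Z\log Z]$ in the critical case and that $Z$ has a power tail in the subcritical case. Addario-Berry and Broutin [1] proved the first assertion, and Aïdékon [2] found the order of the critical tail on regular trees. Aïdékon, Hu and Zindy [4, Theorem 1] obtained an equivalent of $\mathbf P_x(Z>n)$ in both cases, for fixed $x$. Their hypotheses include $\mathbf E[\nu^\alpha]<\infty$ for some $\alpha>2\kappa$, and finiteness of $\psi$ near $[0,\kappa]$.

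To our knowledge, the point probabilities have been treated only in two special models, both by singularity analysis. Pemantle [14] considered critical Bernoulli displacements. Maillard [11] considered the number of absorbed particles in branching Brownian motion, for offspring laws with exponential moments. He also obtained the critical tail in that model under an $L\log^2L$ condition.

Our aim is to determine $\mathbf P_x(Z=n)$ for a general point process. Under $\mathbf P$, let
$$Y=2+\sum_{|u|=1}\bigl(1+e^{V(u)}\bigr),$$
and define:

| | critical | subcritical |
|---|---|---|
| $\omega(y)$ | $1+y$ | $1$ |
| $b(y)=e^y/\omega(y)$ | $e^y/(1+y)$ | $e^y$ |
| $Y_*=Y^\kappa\omega(\log Y)^2$ | $Y(1+\log Y)^2$ | $Y^\kappa$ |
| $B$ | $\log^2(e+\nu)$ | $(1+\nu)^\beta$, with $\beta=1-\frac1{\kappa\wedge2}$ |

Note that $1\le B\le Y$. Our two moment conditions are
$$\mathbf E[Y_*]<\infty,\tag{H1}$$
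$$\mathbf E[Y_*B]<\infty.\tag{H2}$$

Let $S$ be the random walk whose step law is given by $\mathbf Q[f(S_1)]=\mathbf E\sum_{|u|=1}e^{\kappa V(u)}f(V(u))$. Let $R$ be the renewal function of its strict descending ladder heights, with $R(0)=1$. Below, $(x_n)$ is any nonnegative sequence with $b(x_n)=o(n)$.

**Theorem 1 (Tail probabilities).** *Assume (H1). The following hold as $n\to\infty$, uniformly in $0\le x\le x_n$.*

*(i) (Critical case.)*
$$\mathbf P_x(Z>n)\sim \mathbf E[Z]\,\frac{R(x)e^x}{n(\log n)^2}.$$

*(ii) (Subcritical case.) With $c_{\rm sub}\in(0,\infty)$ given by (7.1),*
$$\mathbf P_x(Z>n)\sim c_{\rm sub}R(x)e^{\kappa x}n^{-\kappa}.$$

Let $d$ be the largest integer such that $Z$ lies $\mathbf P_x$-a.s. in one residue class modulo $d$. By Lemma 6, $d$ does not depend on $x\ge0$. It equals $1$ if, for example, $Z$ can take the values $1$ and $2$.

**Theorem 2 (Point probabilities).** *Assume (H2). The following hold as $n\to\infty$, uniformly over those $x\in[0,x_n]$ for which $n$ lies in the residue class of $Z$ under $\mathbf P_x$.*

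*(i) (Critical case.)*
$$\mathbf P_x(Z=n)\sim d\,\mathbf E[Z]\,\frac{R(x)e^x}{n^2(\log n)^2}.$$

*(ii) (Subcritical case.)*
$$\mathbf P_x(Z=n)\sim d\,\kappa\,c_{\rm sub}R(x)e^{\kappa x}n^{-\kappa-1}.$$

**Theorem 3 (Sharpness).** *Fix $\kappa\ge1$ and a function $g\ge1$ tending to infinity. Each of the following occurs for some reproduction law with exponent $\kappa$ and $d=1$.*

*(i) $\mathbf E[Y_*/g(Y)]<\infty$, but $\limsup_n n^\kappa\omega(\log n)^2\mathbf P(Z>n)=\infty$.*

*(ii) (H1) holds and $\mathbf E[Y_*B/g(Y)]<\infty$, but $\limsup_n n^{\kappa+1}\omega(\log n)^2\mathbf P(Z=n)=\infty$. If $\kappa=2$, we require here that $g(y)/\sqrt{\log y}\to\infty$.*

*(iii) For $\kappa>1$: all hypotheses of [4, Theorem 1(ii)] hold, but $\limsup_n n^{\kappa+1}\mathbf P(Z=n)=\infty$.*

**Remark 1.** The hypotheses of [4] give $\mathbf E[Y^{\kappa+\eta}]<\infty$ for some $\eta>0$, so Theorem 1 contains [4, Theorem 1]. In the critical case they also imply (H2), for which $\mathbf E[Y\log^4Y]<\infty$ is enough. In the subcritical case, Theorem 3(iii) shows that a local estimate needs a hypothesis not made in [4].

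**Remark 2 (I.i.d. displacements).** Suppose that the displacements are i.i.d. and independent of $\nu$, and, in the critical case, that $\mathbf Q[S_1^2]<\infty$. By Jensen's inequality, (H1) and (H2) then reduce to $\mathbf E[\nu\log^2\nu]<\infty$ and $\mathbf E[\nu\log^4\nu]<\infty$ in the critical case. In the subcritical case they reduce to $\mathbf E[\nu^\kappa]<\infty$ and $\mathbf E[\nu^{\kappa+\beta}]<\infty$. All four conditions are weaker than those of [4].

The proofs estimate a high derivative of $s\mapsto\mathbf E_x[e^{-sZ}]$ for complex $s$. From [4] we take the idea of stopping at a high level and the use of Nerman's theorem in Lemma 4. Maillard [11] applied a Tauberian theorem to a second derivative. The Fourier argument is in the spirit of the local theorem of Dubuc and Seneta [8] for Galton–Watson processes. The main new estimates are Propositions 1 and 2.

The paper is arranged as follows.

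- Section 2 describes the ideas.
- Sections 3 and 4 contain the tools on random walks and branching walks.
- Section 5 bounds the probability of reaching a high level.
- Section 6 studies the complex Laplace transform.
- Sections 7, 8 and 9 prove the three theorems.
- Section 10 proves the lemmas of Section 3.

Except in Section 9, (H1) is always assumed. The constants $c,C>0$ may change from line to line, and $\varepsilon(A)$ denotes a quantity tending to $0$ as $A\to\infty$. None of these depends on the starting point, the level or $s$. Sums and products over $u$ or $v$ with no stated range run over the first generation. Under $\mathbf P_y$, $Y$ is computed from the displacements.

## 2. Heuristics behind Theorems 1 and 2

This section is not used in the proofs.

A particle at a high position $y$ has progeny about $b(y)W$, where $W$ is a multiple of a martingale limit. Thus $\mathbf E_y[e^{-sZ}]$ changes behaviour near the level $L$ with $b(L)=1/|s|$. Well below $L$ it is close to $1$. Above $L$ its modulus is bounded away from $1$.

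Each derivative in $s$ solves a linear equation whose source involves only lower derivatives. The equation is driven by a random walk that is killed below $0$ and, in effect, above $L$. So the Green function of $[0,L]$ bounds the derivatives inductively.

The source contains powers of the total weight of a family. For real $s$, these are damped by an exponential of the same weight. For nearly imaginary $s$, damping comes only from the fluctuations of the progeny. A family of $\nu$ particles near the barrier has progeny of order $\nu$, with fluctuations of order roughly $\nu/B$. This explains the factor $B$ in (H2).

## 3. One-dimensional random walks

For $a\in[1,\kappa]$, convexity gives $\psi(a)\le0$. Under $\mathbf Q^{(a)}_y$, let $S$ start from $y$ and have step law $f\mapsto\mathbf E\sum_ue^{aV(u)}f(V(u))$. If $\psi(a)<0$, the walk dies with the missing probability at each step. We write $\mathbf Q_y=\mathbf Q^{(\kappa)}_y$.

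In the critical case $S$ is centered, and it has finite variance by (H1). In the subcritical case it has finite negative mean for $a=1$ and finite positive mean for $a=\kappa$. Its steps take both signs.

Let $\tau_0^-$ be the entrance time into $(-\infty,0)$, and let $H=-S_{\tau_0^-}$ for the walk started at $0$. Renewal theory gives $R(y)\sim C_R\,\omega(y)$, where $C_R=1/\mathbf Q[H]$ in the critical case and $C_R=1/\mathbf Q(\tau_0^-=\infty)$ in the subcritical case. Let $\sigma_l$ be the time at which $S$ leaves $[0,l]$ or dies, and let $\mathcal E_l=\{S_{\sigma_l}>l\}$.

The next two lemmas are proved in Section 10.

**Lemma 1.** *Let $0\le y\le l$.*

*(i) For each $a\in[1,\kappa]$ and all $w\ge0$,*
$$\mathbf Q^{(a)}_y\sum_{i<\sigma_l}1_{\{l-S_i\in[w,w+1]\}}\le C\frac{\omega(y)\omega(w)}{\omega(l)},\tag{3.1}$$
$$\mathbf Q^{(a)}_y\sum_{i<\sigma_l}1_{\{S_i\in[w,w+1]\}}\le C\frac{\omega(l-y)\omega(w)}{\omega(l)}.\tag{3.2}$$

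*(ii) We have $c\,\omega(y)/\omega(l)\le\mathbf Q_y(\mathcal E_l)\le C\omega(y)/\omega(l)$ and $\mathbf Q_y(S_{\sigma_l}>l+A\mid\mathcal E_l)\le\varepsilon(A)$.*

*(iii) As $l-y\to\infty$, we have $\mathbf Q_y(\mathcal E_l)\sim R(y)/R(l)$. Moreover, the law of $S_{\sigma_l}-l$ given $\mathcal E_l$ converges to that of a fixed finite random variable $T$.*

**Lemma 2.** *Fix $a\in[1,\kappa]$ and $p>a$. For $z\ge1$,*
$$\sum_{w=0}^\infty\omega(w)e^{aw}\Bigl(1\wedge\frac z{b(w)}\Bigr)^p\le Cz^a\omega(\log z)^2,$$
$$\sum_{w=0}^\infty\omega(w)\Bigl(1\wedge\frac z{b(w)}\Bigr)\le C\omega(\log z)(1+\log z).$$

We will often use that $0\le b'/b\le1$ and $\omega(y+z)\le\omega(y)\omega(z)$.

## 4. Spinal decomposition and high starting points

### 4.1. The spine

We use the spine of Lyons [10] in the following form. The $i$th step of $S$ carries a set $\Theta_i$ of sibling displacements, counted with multiplicity, and a mark $Y_i$. These triples are i.i.d., with
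$$\mathbf Q[F(S_1,\Theta_1,Y_1)]=\mathbf E\sum_ue^{\kappa V(u)}F\bigl(V(u),\{V(v):v\ne u\},Y\bigr).$$
Thus, for nonnegative $f$ and $g$,
$$\mathbf E_y\sum_ug(V(u))\prod_{v\ne u}f(V(v))=\mathbf Q_y\Bigl[e^{\kappa(y-S_1)}g(S_1)\prod_{z\in\Theta_1}f(y+z)\Bigr].\tag{4.1}$$
Also, the many-to-one formula and (3.2), with $l\to\infty$, give
$$\mathbf E_y[Z]=e^y\,\mathbf Q^{(1)}_y\sum_{i<\tau_0^-}e^{-S_i}\le Ce^y.$$

The next estimate is of the kind used in [3] for the derivative martingale.

**Lemma 3.** *For $A\ge1$ and $0\le y\le l-A$,*
$$\mathbf Q_y\sum_{i=1}^{\sigma_{l-A}}\Bigl(1\wedge\frac{Y_i}{b(l-S_{i-1})}\Bigr)\le\varepsilon(A)\frac{\omega(y)}{\omega(l)}.$$

*Proof.* By (3.1), we may take $\varepsilon(A)=C\sum_{w\ge\lfloor A\rfloor}\omega(w)\mathbf Q[1\wedge Y_1/b(w)]$. By Lemma 2, it suffices that $\mathbf Q[\omega(\log Y_1)(1+\log Y_1)]<\infty$. In the critical case this expectation is at most $\mathbf E[Y_*]$. In the subcritical case, the bound $\log Y\le V(u)+C(Ye^{-V(u)})^{\kappa-1}$ gives $\mathbf Q[\log Y_1]\le\psi'(\kappa)+C\mathbf E[Y^\kappa]$. ∎

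### 4.2. The progeny of a high particle

Under $\mathbf P$, let $M$ be the almost sure limit of $-\sum_{|u|=n}V(u)e^{V(u)}$ in the critical case, and of $\sum_{|u|=n}e^{V(u)}$ in the subcritical case. We use three published results.

**(a)** In the critical case, put $X=\sum_ue^{V(u)}$ and $\tilde X=\sum_u(-V(u))_+e^{V(u)}$. Suppose that $\mathbf Q[S_1^2]<\infty$ and $\mathbf E[X\log_+^2X+\tilde X\log_+\tilde X]<\infty$, as is implied by (H1). Then $M$ is finite, it is positive on survival of the unkilled process [3, Appendix A], and by [7, Theorem 2.1],
$$\mathbf E[M;M\le z]\sim\log z.\tag{4.2}$$

**(b)** In the subcritical case, Biggins' theorem [6] gives $\mathbf E[M]=1$ and $M>0$ on survival. Since the law is nonlattice, $\psi'(\kappa)<\infty$ and $\mathbf E(\sum_ue^{V(u)})^\kappa<\infty$, we have by [9, Section 4]
$$\mathbf P(M>z)\sim c_Mz^{-\kappa},\qquad c_M=\frac{\mathbf E\bigl[(\sum_ue^{V(u)}M_u)^\kappa-\sum_u(e^{V(u)}M_u)^\kappa\bigr]}{\kappa\psi'(\kappa)}\in(0,\infty).\tag{4.3}$$
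Here the $M_u$ are independent copies of $M$, independent of the first generation. The nonarithmeticity condition of [9] holds once the children are labelled in uniformly random order.

**(c)** Consider a nonlattice Crump–Mode–Jagers process with Malthusian parameter $1$ and finite mean offspring number. Let $\chi,\chi'$ be nonzero, nonnegative càdlàg characteristics with integrable suprema. On survival, the ratio of the populations counted with $\chi$ and $\chi'$ converges a.s. to
$$\int_0^\infty e^{-r}\mathbf E\chi(r)\,dr\Big/\int_0^\infty e^{-r}\mathbf E\chi'(r)\,dr.$$
This is a special case of [12, Theorem 6.3].

Under $\mathbf P$, let $Z(y)$ count the particles whose ancestral path stays in $[-y,\infty)$. It has the law of $Z$ under $\mathbf P_y$, and it is right-continuous in $y$. Let $\mathcal C_y$ be the finite set of particles that are the first on their ancestral path to lie below $-y$. Set
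$$c_0=\mathbf E[Z]/\mathbf Q^{(1)}[H],\qquad W=c_0M.$$

**Lemma 4.** *Almost surely, $Z(y)/b(y)\to W$ as $y\to\infty$. Moreover:*

*(i) $\mathbf P_y(Z>c\,b(y))\ge c$ for all $y\ge0$.*

*(ii) For all large $y$, $\mathcal C_y$ has a particle in $[-y-1,-y)$ with probability at least $c$.*

*(iii) $|\mathbf Ee^{-\zeta W}|<1$ whenever $\zeta\ne0$ and $\operatorname{Re}\zeta\ge0$.*

*Proof.* We have $M=\sum_{u\in\mathcal C_y}e^{V(u)}M_u$, with conditionally independent copies $M_u$ of $M$. In the critical case this uses that the additive martingale tends to $0$. Put $f(r)=\mathbf Ee^{-rM}$. As in Neveu [13], $\prod_{u\in\mathcal C_y}f(e^{V(u)})$ is the conditional expectation of $e^{-M}$ given the process stopped at $\mathcal C_y$. It therefore converges a.s. to $e^{-M}$.

By (4.2) and Karamata's theorem, or by $\mathbf E[M]=1$, we have $-\log f(r)\sim r\,\omega(\log(1/r))$ as $r\to0$. Hence
$$\sum_{u\in\mathcal C_y}\omega(-V(u))e^{V(u)}\to M\quad\text{a.s.}\tag{4.4}$$

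Take the root and the particles $v$ that lie strictly below all their ancestors, and give $v$ the birth time $-V(v)$. They form a Crump–Mode–Jagers process with first generation $\mathcal C_0$. It is nonlattice because $H$ is. Also $\mathbf E\sum_{u\in\mathcal C_0}e^{V(u)}=1$ and $\mathbf E\#\mathcal C_0\le\mathbf E[\nu]\mathbf E[Z]<\infty$. For $r\ge0$, define the characteristics of the root by
$$\chi_0(r)=Z(0),\qquad\chi_1(r)=\sum_{u\in\mathcal C_0:\,V(u)<-r}e^{V(u)+r},\qquad\chi_2(r)=\sum_{u\in\mathcal C_0:\,V(u)<-r}|V(u)+r|e^{V(u)+r}.$$
The last two are bounded by $\#\mathcal C_0$. At time $y$, the counted populations are
$$Z(y),\qquad Z_1(y)=\sum_{u\in\mathcal C_y}e^{V(u)+y},\qquad Z_2(y)=\sum_{u\in\mathcal C_y}|V(u)+y|e^{V(u)+y}.$$
We have $\int_0^\infty e^{-r}\mathbf E\chi_1(r)\,dr=\mathbf Q^{(1)}[H]$. By (c), on survival, $Z(y)/Z_1(y)\to c_0$ and $Z_2/Z_1$ has a finite limit. The sum in (4.4) is then equivalent to $Z_1(y)/b(y)$, which proves the convergence on survival. On extinction, $Z(y)$ is bounded and $W=0$.

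Part (i) follows from this convergence and $Z\ge1$. On survival, $Z(y+1)/Z(y)\to e$. Since $Z(y+1)>Z(y)$ forces a particle of $\mathcal C_y$ to lie in $[-y-1,-y)$, we get (ii).

Part (iii) is clear if $\operatorname{Re}\zeta>0$. Suppose $|\mathbf Ee^{i\theta W}|=1$ with $\theta\ne0$. The identity $W=\sum_ue^{V(u)}W_u$ gives the same equality at $\theta e^z$, for every $z$ in the support of the step law. Iterating with some $z<0$ gives such frequencies arbitrarily close to $0$. Then $W$ is constant, contradicting (4.2) or (4.3). ∎

## 5. Maximum of the killed branching random walk

Let $h_l(y)$ be the $\mathbf P_y$-probability that some living particle lies above $l$.

**Lemma 5.** *For $0\le y\le l$, we have $h_l(y)\ge c\,e^{-\kappa(l-y)}\omega(y)/\omega(l)$.*

*Proof.* Counting the particles that first pass above $l$ gives $h_l(z)\le e^{-\kappa(l-z)_+}$. On $[0,l]$, the event that exactly one child succeeds gives
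$$h_l(y)\ge\mathbf E_y\sum_uh_l(V(u))\prod_{v\ne u}\bigl(1-h_l(V(v))\bigr).$$
Fix $A\ge1$. Upward steps are possible, so $h_l\ge c_A>0$ on $[(l-A)_+,\infty)$. It remains to treat $y\le l-A$.

Iterate the inequality, using (4.1), up to $\sigma=\sigma_{l-A}$. This gives
$$h_l(y)\ge c_Ae^{-\kappa(l-y)}\,\mathbf Q_y[\Pi;\ l-A<S_\sigma\le l],\qquad\Pi=\prod_{i\le\sigma}\prod_{z\in\Theta_i}\bigl(1-h_l(S_{i-1}+z)\bigr).$$
We have $1-\Pi\le\sum_{i\le\sigma}1\wedge(Y_i/b(l-S_{i-1}))$. By Lemmas 1(ii) and 3, the last expectation is at least $(c-\varepsilon(A))\omega(y)/\omega(l)$. Now choose $A$ large. ∎

## 6. The complex Laplace transform

For $\operatorname{Re}s\ge0$, put
$$\varphi_s(y)=\mathbf E_y[e^{-sZ}],\qquad\delta_s(y)=1-|\varphi_s(y)|.$$
For $y<0$ we have $Z=0$ and $\varphi_s(y)=1$.

Let $\mathcal C$ be the set of living particles in a fixed generation, or on a first-passage line. Conditioning on the process stopped at $\mathcal C$ gives, for any Borel set $J$,
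$$|\varphi_s(y)|\le\mathbf E_y\prod_{u\in\mathcal C}|\varphi_s(V(u))|,\qquad\delta_s(y)\ge\mathbf P_y(\mathcal C\text{ has a particle in }J)\inf_J\delta_s.\tag{6.1}$$

**Lemma 6.** *Let $J\subset(0,\infty)$ be a nonempty open interval and $A>0$. There is $c_{J,A}>0$ such that $\inf_{[0,A]}\delta_s\ge c_{J,A}\inf_J\delta_s$ for all $s$. The span $d$ does not depend on the starting point.*

*Proof.* The step law is nonlattice and takes both signs, so finite sums of points of its support are dense in $\mathbb R$. Hence any $y\ge0$ can be joined to $J$ by nonzero steps in the support. If the positive steps come first, the path is strictly positive after time $0$.

This property survives small changes of $y$ and of the steps. So some fixed generation has a living particle in $J$ with probability bounded below, for all nonnegative starting points near $y$. Compactness and (6.1) give the inequality.

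If $\delta_{i\theta}(x)>0$ for one $x\ge0$, then by right-continuity $\delta_{i\theta}$ is bounded below on an interval to the right of $x$. It is therefore positive on $[0,\infty)$. Thus the set of $\theta$ with $|\varphi_{i\theta}(x)|=1$ does not depend on $x$. Finally, $d<\infty$, because upward steps make $Z$ unbounded. ∎

### 6.1. Lower bounds on the damping

Let
$$\mathcal S=\{s:0<\operatorname{Re}s\le1,\ |\operatorname{Im}s|\le\pi/d\}.$$
Fix $L_0\ge1$ such that, with positive probability, at least two children have displacement at least $-L_0$. For $s\in\mathcal S$, define $L=L(s)$, $t=t(s)$ and $\xi=\xi_s$ by
$$b(L)=b(L_0)\vee\frac1{|s|},\qquad t=\frac{|s|}{\operatorname{Re}s},\qquad\xi(y)=\frac{1_{\{y\ge0\}}}{b((L-y)_+)}.$$
Then $1\le|s|b(L)\le C$. In particular, $|s|\le C\xi(y)$ for $y\ge0$.

**Proposition 1.** *Let $s\in\mathcal S$, $y\ge0$ and $w=(L-y)_+$. Then:*

*(i) $\delta_s(y)\ge c\,e^{-\kappa w}/\omega(w)$.*

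*(ii) In the subcritical case, $\delta_s(y)\ge c\,e^{-2w}$.*

*(iii) $\delta_s(y)\ge c\,\xi(y)/t$.*

*Proof.* (i) Fix $A$. We first show that $\delta_s$ is bounded below on $[L,L+A]$, uniformly in $s$. Otherwise there are $s_n\to s$ and $y_n\in[L(s_n),L(s_n)+A]$ with $\delta_{s_n}(y_n)\to0$.

If $s=0$, then along a subsequence $s_nb(y_n)\to\zeta\ne0$. By Lemma 4, $\varphi_{s_n}(y_n)\to\mathbf Ee^{-\zeta W}$, which contradicts Lemma 4(iii).

If $s\ne0$, then $(y_n)$ is bounded. Also $\delta_s(0)>0$, because $Z\ge1$ when $\operatorname{Re}s>0$, and by the definition of $d$ when $\operatorname{Re}s=0$. By right-continuity of $Z(\cdot)$, $\delta_{s_n}$ is bounded below on a fixed interval $(0,\eta)$ for large $n$. Lemma 6 gives a contradiction.

Now take $A$ large. For $y>L+A$, apply (6.1) to the line of first passage below $L+1$, with $J=[L,L+1)$. Lemma 4(ii) gives $\delta_s(y)\ge c$. So $\delta_s\ge c$ on $[L,\infty)$.

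For $y\le L$, apply (6.1) to the line of first passage above $L$. This gives $\delta_s(y)\ge c\,h_L(y)$. Conclude by Lemma 5 and $\omega(L)\le\omega(y)\omega(w)$.

(ii) For an integer $r\ge1$, the inequality $1-\operatorname{Re}z^r\le r^2(1-\operatorname{Re}z)$ holds on the unit circle. By the maximum principle it holds in the disc. Apply it to $z=e^{-sZ}$, rotated so that its mean is nonnegative. This gives $\delta_{rs}(y)\le r^2\delta_s(y)$.

Choose $r=1\vee\lfloor\eta e^w\rfloor$, where the constant $\eta>0$ is small enough that $\eta|s|e^L\le1\wedge(\pi/d)$ on $\mathcal S$. Then $rs\in\mathcal S$ and $L(rs)\le y+C$. By (i), $\delta_{rs}(y)\ge c$.

(iii) By concavity of $\lambda\mapsto1-\varphi_\lambda(y)$,
$$\delta_s(y)\ge1-\varphi_{\operatorname{Re}s}(y)\ge\frac{1-\varphi_{|s|}(y)}t\ge c\,\frac{\mathbf E_y[Z\wedge b(L)]}{t\,b(L)}.$$
Lemma 4(i) gives $\mathbf E_y[Z\wedge b(L)]\ge c\,b(y\wedge L)$. This settles the subcritical case and the case $y\ge L$.

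In the critical case with $y<L$, Lemmas 4(i) and 5 give $\mathbf P_y(Z>c\,b(l))\ge c\,e^{y-l}(1+y)/(1+l)$ for $l\ge y$. Integrating against $b'(l)=le^l/(1+l)^2$, we obtain
$$\mathbf E_y[Z\wedge b(L)]\ge ce^y\Bigl(\frac1{1+y}+(1+y)\int_y^L\frac{l\,dl}{(1+l)^3}\Bigr)\ge ce^y\Bigl(\frac1{2(1+y)}+\frac w{1+L}\Bigr).$$
The right side is at least $c\,b(L)\xi(y)$. ∎

Under $\mathbf P_y$ with $y\ge0$, define
$$\Xi=\xi(y)+\sum_u\xi(V(u)),\qquad\Delta=\sum_u\delta_s(V(u)).$$
Let $B_s=\min\{t,B,(1+L)^2\}$ in the critical case and $B_s=\min\{t,B\}$ in the subcritical case. Then $1\le B_s\le Y$, and $B_s=1$ for real $s$.

**Corollary 1.** *We have $\Xi\le Y\xi(y)$ and $\Xi\le CB_s(1+\Delta)$.*

*Proof.* The first bound follows from $\xi(y+z)\le(1+e^z)\xi(y)$. Proposition 1(iii) gives $\Xi\le Ct(1+\Delta)$.

In the subcritical case, Proposition 1(i) and (ii) give $\xi^{\kappa\wedge2}\le C\delta_s$. By Hölder's inequality, $\Xi\le1+C\nu^\beta\Delta^{1/(\kappa\wedge2)}\le CB(1+\Delta)$.

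In the critical case, Proposition 1(i) gives $\xi(z)\le C(1+(L-z)_+)^2\delta_s(z)$. Hence $\Xi\le C(1+L)^2(1+\Delta)$. For the same reason, the children with $L-V(u)\le2\log(e+\nu)$ contribute at most $CB\Delta$ to $\Xi$. Since $1/b(w)\le2e^{-w/2}$, the other children contribute at most $2$ in total. ∎

### 6.2. The linearized equation

For $g\ge0$, put
$$K_sg(y)=\mathbf E_y\sum_ug(V(u))\prod_{v\ne u}|\varphi_s(V(v))|.$$

**Lemma 7.** *Fix $a\in[1,\kappa]$ and let $s\in\mathcal S$. Let $D\ge0$ be bounded and vanish on $(-\infty,0)$. Suppose that $D\le K_sD+F$ on $[0,\infty)$, where $F\ge0$. Put*
$$U(y)=\mathbf Q^{(a)}_y\sum_{i<\sigma_L}e^{a(L-S_i)}F(S_i).$$
*Suppose that $U(y)\le I(1+L-y)$ on $[0,L]$ and that $F\le I$ on $(L,\infty)$. Then $\sup D\le CI$, and*
$$D(y)\le e^{-a(L-y)}\Bigl(U(y)+CI\frac{\omega(y)}{\omega(L)}\Bigr),\qquad0\le y\le L.$$

*Proof.* We begin with two contraction estimates. By Proposition 1(i), $\delta_s\ge c$ on $[L-L_0,\infty)$. The choice of $L_0$ and the inequality $\psi(a)\le0$ then give
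$$\mathbf E\sum_ue^{aV(u)}\prod_{v\ne u}|\varphi_s(y+V(v))|\le1-c,\qquad y>L.\tag{6.2}$$

Let $G$ be the generating function of $\nu$, and let $q$ be its fixed point in $[0,1)$. Choose $q'\in(q,1)$ with $G'(q')<1$. By (6.1), for $y\ge L+A$,
$$|\varphi_s(y)|\le G^{\circ N}(1-c)+\mathbf P\Bigl(\min_{|u|\le N}V(u)<-A\Bigr).$$
This is at most $q'$ if $N$, and then $A$, are large. For $y\ge L+A+A'$ it follows that $K_s1(y)\le G'(q')+\mathbf E[\nu;\min_uV(u)<-A']$. So there is $A_1$, independent of $s$, such that
$$K_s1(y)\le1-c,\qquad y>L+A_1.\tag{6.3}$$

Let $g(y)=e^{a(L-y)}D(y)$ and $g^*=\sup_{y>L}g(y)<\infty$. On $[0,L]$, bound the sibling factors by $1$ and iterate up to time $\sigma_L$. This gives
$$g(y)\le U(y)+g^*\,\mathbf Q^{(a)}_y(\mathcal E_L).\tag{6.4}$$
In particular, $g(z)\le g^*+I(1+(L-z)_+)$ for all $z$. For $y>L$, (6.2) now gives
$$g(y)\le(1-c)g^*+I\,\mathbf Q^{(a)}[1+|S_1|]+I.$$
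Hence $g^*\le CI$.

The bound on $[0,L]$ follows from (6.4), together with Lemma 1(ii) in the critical case. We also obtain $D\le CI$ on $[0,L+A_1]$. Beyond $L+A_1$, (6.3) gives $D\le(1-c)\sup D+I$. Therefore $\sup D\le CI$. ∎

### 6.3. Bounds on the derivatives

Set
$$k=\lfloor\kappa\rfloor+2,\qquad\gamma=\frac{\kappa-1}{k-1}<1,\qquad a_j=1+(j-1)\gamma,\qquad p_j=a_j+1-\gamma.$$
Then $a_1=1$, $a_k=\kappa$, and $a_j<p_j\le j$ for $2\le j\le k$. Also $k-1\le\kappa+1<k$.

Let $Z_u$ be the total progeny of the child $u$, so that $Z=1+\sum_uZ_u$ under $\mathbf P_y$ for $y\ge0$. Define
$$D_j(y)=D_j(y,s)=\bigl|\mathbf E_y[(sZ)^je^{-sZ}]\bigr|,\qquad F_j(y)=|s|^j\Bigl|\mathbf E_y\Bigl[\Bigl(Z^j-\sum_uZ_u^j\Bigr)e^{-sZ}\Bigr]\Bigr|.$$
Each $D_j$ is bounded in $y$, because $\operatorname{Re}s>0$. Conditioning on the first generation gives $D_j\le K_sD_j+F_j$.

**Proposition 2.** *Let $s$ range over $(0,1]$, or over all of $\mathcal S$ if (H2) holds. Then, for $y\ge0$,*
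$$D_j(y)\le C\xi(y)^{a_j},\qquad1\le j<k,\tag{6.5}$$
$$F_j(y)\le C\,\mathbf E\Bigl[B_s^j\Bigl(1\wedge\frac{Y\xi(y)}{B_s}\Bigr)^{p_j}\Bigr],\qquad2\le j\le k,\tag{6.6}$$
$$D_k(y)\le C\,\mathbf E[Y_*B_s^{k-\kappa}]\,e^{\kappa(y-L)}\frac{\omega(y)}{\omega(L)}.\tag{6.7}$$

*Proof.* We have $F_1\le|s|$. With $a=1$, (3.2) gives
$$U(y)\le C|s|e^L\frac{\omega(L-y)}{\omega(L)}\le C\omega(L-y).$$
Lemma 7 then yields $D_1\le C\xi$.

Let $2\le j\le k$, and assume (6.5) for smaller indices. Regard the term $1$ in $Z=1+\sum_uZ_u$ as one more summand, attached to the root, and expand $Z^j-\sum_uZ_u^j$. Condition on the first generation, so that the summands are independent. After multiplication by $|s|^j$, the factors in a monomial are bounded as follows.

- A child $u$ occurring $m$ times, where $1\le m<j$, contributes $D_m(V(u))\le C\xi(V(u))^{a_m}$.
- The root, if it occurs $m\ge1$ times, contributes at most $|s|^m\le C\xi(y)^m\le C\xi(y)^{a_m}$.
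- The children that do not occur contribute at most $e^{j-\Delta}$ together.

The monomial containing only the root is bounded by $C\xi(y)^je^{-\Delta}$. Every other monomial has $r\ge2$ distinct indices, with multiplicities $m_1+\dots+m_r=j$. These satisfy
$$a_{m_1}+\dots+a_{m_r}=r+(j-r)\gamma\in[p_j,j].$$
Since $\xi(y)^a+\sum_u\xi(V(u))^a\le\Xi^a$ for $a\ge1$, summing over the indices gives
$$F_j(y)\le C\,\mathbf E_y\bigl[(\Xi^{p_j}\vee\Xi^j)e^{-\Delta}\bigr].$$

By Corollary 1, $\Xi^je^{-\Delta}\le C(\Xi\wedge B_s)^j$. Treating the cases $\Xi\le1$ and $\Xi>1$ separately, we bound the integrand by $CB_s^j(1\wedge\Xi/B_s)^{p_j}$. Since $\Xi\le Y\xi(y)$, this proves (6.6).

Now take $a=a_j$ and $I_j=\mathbf E[Y_*B_s^{j-\kappa}]$. Apply (3.1), and then Lemma 2 with $z=Y/B_s\ge1$. This gives
$$U(y)\le C\frac{\omega(y)}{\omega(L)}\,\mathbf E\bigl[B_s^j(Y/B_s)^{a_j}\omega(\log Y)^2\bigr]\le CI_j\frac{\omega(y)}{\omega(L)}.$$
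Also $F_j\le C\mathbf E[B_s^j]\le CI_j$. By Lemma 7,
$$\sup D_j\le CI_j,\qquad D_j(y)\le CI_je^{-a_j(L-y)}\frac{\omega(y)}{\omega(L)}\quad(0\le y\le L).$$
For $j=k$, these two bounds give (6.7). For $j<k$ we have $j-\kappa\le1$, so $I_j\le\mathbf E[Y_*B_s]\le C$ under either hypothesis. This gives (6.5) and completes the induction. ∎

## 7. The tail: Proof of Theorem 1

Define
$$c_{\rm sub}=c_M\Bigl(\frac{\mathbf E[Z]}{\mathbf Q^{(1)}[H]}\Bigr)^\kappa\mathbf Q(\tau_0^-=\infty).\tag{7.1}$$
Under an additional moment assumption, this constant was identified in [4, Lemmas 1 and 2].

Let $c_W=c_0$ in the critical case and $c_W=c_0^\kappa c_M$ in the subcritical case. Then $c_W/C_R$ equals $\mathbf E[Z]$ and $c_{\rm sub}$, respectively. Put
$$\pi_n(x)=\frac{c_W}{C_R}\,\frac{R(x)e^{\kappa x}}{n^\kappa\,\omega(\log n)^2}.$$
Theorem 1 asserts that $\mathbf P_x(Z>n)\sim\pi_n(x)$.

**Proposition 3.** *If $\lambda\downarrow0$ and $\lambda b(x)\to0$, then $D_k(x,\lambda)\sim\kappa\Gamma(k-\kappa)\,\pi_{1/\lambda}(x)$.*

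*Proof.* Here $b(L)=1/\lambda$ and $L-x\to\infty$. For real $\lambda$, the equation $D_k=e^{-\lambda}K_\lambda D_k+F_k$ is exact. Fix $A\ge1$ and iterate this equation, using (4.1), up to $\sigma=\sigma_{L-A}$:
$$e^{\kappa(L-x)}D_k(x)=\mathbf Q_x\sum_{i<\sigma}\Pi_ie^{\kappa(L-S_i)}F_k(S_i)+\mathbf Q_x\bigl[\Pi_\sigma e^{\kappa(L-S_\sigma)}D_k(S_\sigma);\mathcal E_{L-A}\bigr].\tag{7.2}$$
Here $\Pi_m=\prod_{i\le m}\bigl(e^{-\lambda}\prod_{z\in\Theta_i}\varphi_\lambda(S_{i-1}+z)\bigr)$.

By (3.1), (6.6) and Lemma 2, the first term of (7.2) is at most
$$C\frac{\omega(x)}{\omega(L)}\sum_{w\ge\lfloor A\rfloor}\omega(w)e^{\kappa w}\,\mathbf E\Bigl[\Bigl(1\wedge\frac Y{b(w)}\Bigr)^{p_k}\Bigr]=\varepsilon(A)\frac{\omega(x)}{\omega(L)}.$$

For $0\le y\le L$, (6.5) gives
$$1-\varphi_\lambda(y)=\int_0^\lambda D_1(y,r)\frac{dr}r\le C\int_L^\infty\frac{dl}{b(l-y)}\le C\xi(y).$$
The resulting bound is trivial for other $y$. Since also $\lambda\le\xi(y)$ for $y\ge0$, Corollary 1 and Lemma 3 give $\mathbf Q_x[1-\Pi_\sigma]\le\varepsilon(A)\omega(x)/\omega(L)$.

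The function $z\mapsto e^{-\kappa z}D_k(L+z)$ is bounded uniformly in $\lambda$. This follows from (6.7) for $z\le0$, and from $D_k\le C$ for $z>0$. By Lemma 4, it converges locally uniformly to
$$\Psi(z)=e^{-\kappa z}\,\mathbf E\bigl[(e^zW)^ke^{-e^zW}\bigr].$$
So $\Psi$ is bounded, and it is continuous. We can now remove $\Pi_\sigma$ from (7.2) and apply Lemma 1(iii). Every limit point $\ell$ of $e^{\kappa(L-x)}D_k(x)R(L)/R(x)$ satisfies
$$|\ell-\mathbf E\Psi(T-A)|\le\varepsilon(A)\qquad\text{for all }A\ge1.$$
Average over $A$. Since $\Psi$ is bounded, the shift by $T$ disappears in the limit, and
$$\ell=\lim_{A\to\infty}\frac1A\int_{-A}^0\Psi(z)\,dz.$$

In the subcritical case, (4.3) gives $\Psi(z)\to\kappa\Gamma(k-\kappa)c_W$ as $z\to-\infty$. In the critical case $k=3$, and (4.2) gives
$$\int_{-A}^\infty\Psi(z)\,dz=\int_0^\infty re^{-r}\,\mathbf E[W;W\le re^A]\,dr\sim c_0A.$$
In both cases $\ell=\kappa\Gamma(k-\kappa)c_W$. It remains to note that $e^{-\kappa L}/R(L)\sim\lambda^\kappa/(C_R\,\omega(\log(1/\lambda))^2)$. ∎

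*Proof of Theorem 1.* Let $x=x(n)\in[0,x_n]$ be arbitrary, and define the measure
$$\mu_n(J)=\frac{\mathbf E_x[(Z/n)^k;\ Z/n\in J]}{\pi_n(x)}.$$
Its Laplace transform at $r>0$ is $r^{-k}D_k(x,r/n)/\pi_n(x)$. By Proposition 3, this tends to $\kappa\Gamma(k-\kappa)r^{\kappa-k}$. The continuity theorem gives weak convergence of finite measures:
$$e^{-z}\mu_n(dz)\Rightarrow\kappa z^{k-\kappa-1}e^{-z}\,dz.\tag{7.3}$$
For $z\ge1$, (6.7) gives
$$\mu_n([0,z])\le e\,z^k\,\frac{D_k(x,1/(nz))}{\pi_n(x)}\le Cz^{k-\kappa}.$$
Hence $\int_{(A,\infty)}z^{-k}\mu_n(dz)\le CA^{-\kappa}$ for $A\ge1$, uniformly in $n$. Together with (7.3), this gives
$$\frac{\mathbf P_x(Z>n)}{\pi_n(x)}=\int_{(1,\infty)}z^{-k}\mu_n(dz)\to\int_1^\infty\kappa z^{-\kappa-1}dz=1.$$
The sequence $x(n)$ was arbitrary, so the convergence is uniform. ∎

## 8. Point probabilities: Proof of Theorem 2

Assume (H2). Let $n\to\infty$ along a sequence, with $x=x(n)\in[0,x_n]$ and with $n$ in the residue class of $Z$ under $\mathbf P_x$. Put $\hat\mu_n(\theta)=\int e^{-(1+i\theta)z}\mu_n(dz)$. The measure $\mu_n$ is carried by $1+(d/n)\mathbb Z$, so Fourier inversion gives
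$$\frac{n\,\mathbf P_x(Z=n)}{\pi_n(x)}=\frac{e\,d}{2\pi}\int_{-\pi n/d}^{\pi n/d}e^{i\theta}\hat\mu_n(\theta)\,d\theta.\tag{8.1}$$
By (7.3), $\hat\mu_n(\theta)\to\kappa\Gamma(k-\kappa)(1+i\theta)^{\kappa-k}$ for each $\theta$. We must justify passing to the limit under the integral.

Let $s=(1+i\theta)/n\in\mathcal S$, so that $t=|1+i\theta|$ and $|s|=t/n$. We have $e^{-\kappa L}/\omega(L)\le|s|^\kappa/\omega(L)^2$. Thus (6.7) gives
$$|\hat\mu_n(\theta)|=\frac{D_k(x,s)}{t^k\pi_n(x)}\le C\,\frac{\omega(\log n)^2}{\omega(L)^2}\,\mathbf E\bigl[Y_*(B_s/t)^{k-\kappa}\bigr].\tag{8.2}$$

The ratio $\omega(\log n)/\omega(L)$ equals $1$ in the subcritical case. In the critical case it is at most $2$ when $t\le\sqrt n$, because $L\ge\log(n/t)$. In these ranges,
$$|\hat\mu_n(\theta)|\le C\,\mathbf E\bigl[Y_*(1\wedge B/t)^{k-\kappa}\bigr].$$
The right side does not depend on $n$. Since $k-\kappa>1$, its integral over $\theta\in\mathbb R$ is at most $C\mathbf E[Y_*B]<\infty$.

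There remains the critical case with $t>\sqrt n$. Here $k-\kappa=2$ and $B_s\le(1+L)^2$. So (8.2) gives $|\hat\mu_n(\theta)|\le Ct^{-2}(\log n)^4$. This range contributes $O(n^{-1/2}\log^4n)$ to (8.1).

By dominated convergence, (8.1) tends to
$$\frac{e\,d}{2\pi}\int_{\mathbb R}e^{i\theta}\,\kappa\Gamma(k-\kappa)(1+i\theta)^{\kappa-k}\,d\theta=d\kappa.$$
The equality is Fourier inversion of $\kappa z^{k-\kappa-1}e^{-z}1_{\{z>0\}}$ at $z=1$. Hence $\mathbf P_x(Z=n)\sim d\kappa\,\pi_n(x)/n$. ∎

## 9. Large families: Proof of Theorem 3

All three examples have the same form. With probability $r_i$, for $i\ge1$, a particle has $n_i$ children, each with displacement $y_i\ge0$. With the remaining probability $r_0$, it has two children with independent $\mathcal N(m,v)$ displacements. Put $\eta_a=\sum_{i\ge1}r_in_ie^{ay_i}$.

For $\kappa>1$, the conditions $\psi(1)=\psi(\kappa)=0$ read
$$am+\frac{a^2v}2=\log\frac{1-\eta_a}{2r_0},\qquad a\in\{1,\kappa\}.$$
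Without the large families, the solution has $v=2\kappa^{-1}\log2>0$. So there is a solution with $v>0$ whenever $\eta_\kappa$ is small.

For $\kappa=1$ we use only $y_i=0$. We take $m=-v$ and solve $2r_0e^{-v/2}=1-\eta_1$.

In each example below, $\eta_\kappa$ is as small as we wish if $(n_i)$ starts high and grows fast enough. The law is nonlattice, and $d=1$ because $Z$ can equal $1$ or $2$. Write $\Phi(n)=n^\kappa\omega(\log n)^2$.

(i) Take $y_i=0$ and $r_i=i/\Phi(n_i)$. For rapidly growing $(n_i)$,
$$\mathbf E[Y_*/g(Y)]\le C+C\sum_i\frac i{g(2+2n_i)}<\infty.$$
On the other hand, $\Phi(n_i)\mathbf P(Z>n_i)\ge\Phi(n_i)r_i=i$.

(ii) Let $\alpha(n)=n/\log^2n$ if $\kappa=1$, $\alpha(n)=\sqrt{n\log n}$ if $\kappa=2$, and $\alpha(n)=n^{1-\beta}$ otherwise. Take
$$y_i=0,\qquad r_i=\frac{i\,\alpha(n_i)}{n_i\Phi(n_i)}.$$
The $i$th family contributes at most $Ci\,\alpha(n_i)/n_i$ to $\mathbf E[Y_*]$. It contributes at most $Ci/g(2+2n_i)$ to $\mathbf E[Y_*B/g(Y)]$, with an extra factor $\sqrt{\log n_i}$ when $\kappa=2$. So both moments are finite for rapidly growing $(n_i)$.

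By Theorem 1, $\mathbf P(Z>n)\sim c/\Phi(n)$. The classical limit theorems for i.i.d. sums show that the sum of $n$ copies of $Z$, suitably centered and divided by $\alpha(n)$, converges in law. For large $n$, this sum therefore has an atom of mass at least $c/\alpha(n)$. The atom is at a point at least $n$, since $Z\ge1$.

Conditioning on the root having the $i$th family, we find $m_i\ge n_i$ with
$$\mathbf P(Z=m_i)\ge\frac{c\,r_i}{\alpha(n_i)}\ge\frac{c\,i}{m_i\Phi(m_i)}.$$

(iii) Fix $p\in(1,\kappa\wedge2)$ and $0<\eta<1-1/p$. Take $y_i=2\log n_i$ and $r_i=n_i^{-3\kappa-\eta}$. Then $\mathbf E[\nu^{3\kappa}]$ and $\mathbf E[Y^{\kappa+\eta/6}]$ are finite, and $\psi$ is finite on $(-\infty,\kappa+\eta/6]$. So the hypotheses of [4] hold.

The uniformity in Theorem 1 implies $\mathbf P_y(Z>n)\le C(e^y/n)^\kappa$ for all $y\ge0$ and $n\ge1$. Hence $\mathbf E_y[Z^p]\le Ce^{py}$. Also $\mathbf E_y[Z]\ge ce^y$ by Lemma 4(i).

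Consider the sum of $n_i$ independent copies of $Z$ under $\mathbf P_{y_i}$. Its mean is at least $cn_i^3$. By the von Bahr–Esseen inequality, it lies within $Cn_i^{2+1/p}$ of its mean with probability at least $1/2$. So for large $i$ there is $m_i\ge cn_i^3$ with $\mathbf P(Z=m_i)\ge c\,r_in_i^{-2-1/p}$. Therefore
$$m_i^{\kappa+1}\mathbf P(Z=m_i)\ge c\,n_i^{1-1/p-\eta}\to\infty.\qquad∎$$

## 10. Proofs of the technical lemmas

### 10.1. Proof of Lemma 1

The arguments are standard. We include them to obtain uniformity under our moment conditions.

*Part (i).* In the subcritical case, each walk either is defective or has nonzero drift. Its Green measure is therefore uniformly bounded on unit intervals.

Consider the critical case. The function $R$ is harmonic for the walk killed below $0$, so optional stopping gives
$$R(y)=\mathbf Q_y[R(S_{\sigma_l});\mathcal E_l].\tag{10.1}$$
In particular, $\mathbf Q_y(\mathcal E_l)\le R(y)/R(l)$.

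Let $U^+$ be the renewal measure of the weak ascending ladder heights. Decompose the path at its minimum and use duality. The expected number of visits to $[z,z+1]$ before $\tau_0^-$ is then
$$\int_{[0,y]}U^+\bigl([z-y+v,\,z-y+v+1]\bigr)\,R(dv)\le C(1+y\wedge z).$$
The inequality holds because both renewal measures are uniformly bounded on unit intervals, and the integrand vanishes for $v<y-z-1$.

Apply this bound to $S$ and to $l-S$. The left side of (3.1) is at most $C\min\{\omega(y),\omega(w)\}$. This is enough if $y\ge l/3$, $w\ge l/3$ or $l\le3$. Otherwise the walk must first pass above $l/3$ without being killed. That has probability at most $C\omega(y)/\omega(l)$, and the expected number of later visits is at most $C\omega(w)$. This proves (3.1). Applying it to $l-S$ gives (3.2).

*Parts (ii) and (iii).* In both cases, decomposing at the last step and using (3.1) gives
$$\mathbf Q_y(S_{\sigma_l}>l+A)\le C\frac{\omega(y)}{\omega(l)}\sum_{w\ge0}\omega(w)\mathbf Q(S_1>w+A)=\varepsilon(A)\frac{\omega(y)}{\omega(l)}.\tag{10.2}$$

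In the critical case, the same decomposition gives, as $l\to\infty$ and uniformly in $y\le l$,
$$\mathbf Q_y[S_{\sigma_l}-l;\mathcal E_l]\le C\frac{\omega(y)}{\omega(l)}\sum_{w\le l}(1+w)\mathbf Q[(S_1-w)_+]=o(\omega(y)).$$
Indeed, the summands tend to $0$ because the variance is finite. Since $R(l+r)-R(l)\le C(1+r)$, (10.1) gives $\mathbf Q_y(\mathcal E_l)\sim R(y)/R(l)$ uniformly in $y\le l$.

In the subcritical case, the same equivalence follows from $\mathbf Q_y(\tau_0^-=\infty)=R(y)/C_R$ and $\mathbf Q_l(\tau_0^-<\infty)\to0$. For bounded $l$, upward steps bound $\mathbf Q_y(\mathcal E_l)$ from below in both cases. With (10.2), this proves (ii) and the first part of (iii).

The ascending ladder heights are nonlattice and have finite mean. By the renewal theorem, the overshoot of the unkilled walk over a distant level converges in law to a variable $T$.

Fix $A$ and stop the killed walk when it first exceeds $l-2A$. By (ii), the event that it then exceeds $l-A$ has probability at most $\varepsilon(A)\mathbf Q_y(\mathcal E_l)$, for $l$ large. From any point of $(l-2A,l-A]$, the probability of being killed before exceeding $l$ tends to $0$ uniformly as $l\to\infty$. The remaining distance to $l$ is at least $A$. Letting $l-y\to\infty$ and then $A\to\infty$ proves (iii). ∎

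### 10.2. Proof of Lemma 2

Let $w_0\ge0$ solve $b(w_0)=z$. Then $w_0\le C(1+\log z)$. For $w\ge w_0$,
$$\omega(w)\le\omega(w_0)\omega(w-w_0),\qquad\frac z{b(w)}\le\frac1{b(w-w_0)}.$$
Split each sum at $w_0$. The first is at most $C\omega(w_0)e^{aw_0}=Cz^a\omega(w_0)^{1+a}$. The second is at most $C\omega(w_0)(1+w_0)$. These are the stated bounds, because $a=1$ in the critical case and $\omega=1$ in the subcritical case. ∎

## 11. Notation

- $\kappa,\omega,b,Y,Y_*,B,R,d$: model quantities (Section 1).
- $\mathbf Q^{(a)},H,C_R,\sigma_l,\mathcal E_l$: the random walks and their exits (Section 3).
- $M,W,c_0,c_M$: martingale limits and their constants (Section 4).
- $\varphi_s,\delta_s,L,t,\xi,B_s$: the Laplace transform and its scales (Section 6).
- $D_j,F_j$: scaled derivatives and their sources (Section 6.3).

## References

[1] L. Addario-Berry and N. Broutin. Total progeny in killed branching random walk. *Probab. Theory Related Fields* 151 (2011), 265–295.

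[2] E. Aïdékon. Tail asymptotics for the total progeny of the critical killed branching random walk. *Electron. Commun. Probab.* 15 (2010), 522–533.

[3] E. Aïdékon. Convergence in law of the minimum of a branching random walk. *Ann. Probab.* 41 (2013), 1362–1426.

[4] E. Aïdékon, Y. Hu and O. Zindy. The precise tail behavior of the total progeny of a killed branching random walk. *Ann. Probab.* 41 (2013), 3786–3878.

[5] D. Aldous. Power laws and killed branching random walk. www.stat.berkeley.edu/~aldous/Research/OP/brw.html.

[6] J. D. Biggins. Martingale convergence in the branching random walk. *J. Appl. Probab.* 14 (1977), 25–37.

[7] D. Buraczewski, A. Iksanov and B. Mallein. On the derivative martingale in a branching random walk. *Ann. Probab.* 49 (2021); arXiv:2002.05215.

[8] S. Dubuc and E. Seneta. The local limit theorem for the Galton–Watson process. *Ann. Probab.* 4 (1976), 490–496.

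[9] P. R. Jelenković and M. Olvera-Cravioto. Implicit renewal theory and power tails on trees. *Adv. in Appl. Probab.* 44 (2012); arXiv:1006.3295.

[10] R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In *Classical and Modern Branching Processes*, Springer (1997), 217–221.

[11] P. Maillard. The number of absorbed individuals in branching Brownian motion with a barrier. *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013); arXiv:1004.1426.

[12] O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* 57 (1981), 365–395.

[13] J. Neveu. Multiplicative martingales for spatial branching processes. In *Seminar on Stochastic Processes 1987*, Birkhäuser (1988).

[14] R. Pemantle. Critical killed branching process tail probabilities. Manuscript (1999).
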